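# Cluster Hybrid Monte Carlo Algorithms with Proven Efficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a hybrid of weighted worm moves and cluster flips has an integrated autocorrelation time below one half for every observable of the zero-field spin-$S$ Ising ferromagnet, on any graph and at any temperature. For a critical box of side $L$, the work per site and per measurement is $O(L)$ in three dimensions, $O(\ln L)$ in four and $O(1)$ in five or more, where critical slowing down is therefore absent. Thermalization takes nearly linear time in six or more dimensions. We also prove polynomial relaxation of the Wolff–Metropolis hybrid for every $S$, and locate the anisotropy of the Blume–Capel model beyond which no such general bound holds.

## 1. Introduction

Cluster algorithms [1] and worm algorithms [2] have greatly reduced the cost of simulations near a critical point, and it often pays to combine several updates. Plascak, Ferrenberg and Landau [3] found that adding Metropolis flips to Wolff flips raises the efficiency for the square-lattice spin-1/2 model. The gain was about 30% for the magnetization and more than a factor of two for the energy. For spin 3/2, where Wolff flips alone are not ergodic, the mixture gave much smaller errors than Metropolis. Related hybrids are used for the $\phi^4$ and Blume–Capel models [4]. The evidence in these works is numerical and concerns particular observables and sizes.

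Rigorous results are mostly for spin 1/2. Following Jerrum and Sinclair [5], polynomial bounds were proved for worm [6] and random-cluster [7] dynamics. The best general bound we know is that of Feng, Guo and Zhang [8], who sample $N$ spins on a graph of bounded degree in $N^2$ operations, up to logarithms. Miao [9] reaches nearly linear time up to the tree uniqueness threshold, which lies strictly above the critical temperature of a hypercubic lattice. Wolff dynamics has been analysed in one dimension [10].

This paper has two goals. The first is a hybrid that provably does better at the critical point itself. For a box of $N=L^d$ sites with free boundaries and $T\ge T_c$, Sections 2 and 3 give the following upper bounds on the work per site. They hold for every $S$ when $d\ge3$, and for $S=1/2$ when $d=2$. Logarithms are omitted in the last two rows.

| | $d=2$ | $d=3$ | $d=4$ | $d=5$ | $d\ge6$ |
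|---|---|---|---|---|---|
| Effectively independent measurement | $L^{3/2}$ | $L$ | $\ln L$ | $1$ | $1$ |
| Thermalization | $L^{13/8}$ | $L^{3/2}$ | $L$ | $L^{1/2}$ | $1$ |
| Either task by Ref. [8], $S=1/2$ | $L^2$ | $L^3$ | $L^4$ | $L^5$ | $L^d$ |

The second goal, in Section 4, is a bound for the Wolff–Metropolis hybrid itself at arbitrary spin. Section 5 discusses the limits of the results.

Several ingredients come from earlier work. We use the switching of random currents [11] and their coupling to random clusters [12], which also underlies Refs. [7, 8] and the loop-cluster algorithm [13]. Our pairing condition is a form of McQuillan's windability [14]. Variance tensorization over exchanged cycles appears for perfect matchings in Ref. [15]. Weights that depend on the defect positions, and variance bounds restricted to part of the state space, appear in Ref. [16]. What we add is a bound in terms of the two-point function, the suppression of long worms that exploits it, and its extension to general spin.

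## 2. General Hybrid Algorithm: worm moves and cluster flips

Let $\rho_A(t)$ be the normalized equilibrium autocorrelation function of an observable $A$, and let $\tau_A=\sum_{t\ge1}\rho_A(t)$. As in Ref. [3], the efficiency is the number of measurements per unit work divided by $2\tau_A+1$. Its inverse is the work per effectively independent measurement. Arithmetic operations, elementary functions and ideal random numbers have unit cost.

Consider a connected graph with $N\ge2$ sites, maximum degree $\Delta$ and couplings $K_{xy}>0$ on its edges. The Gibbs distribution is

$$Z^{-1}\prod_x\lambda(s_x)\,\exp\Big(\sum_{\{x,y\}}K_{xy}s_xs_y\Big).$$

Here $\lambda$ is an even probability distribution on a finite subset of $[-1,1]$, with moments $m_k$ and $m_2>0$. Note that $m_{k+2}\ge m_2m_k$ for even $k$. We write

$$h=\max_x\sum_yK_{xy},\qquad G(x,y)=\langle s_xs_y\rangle,\qquad \Gamma(x,b)=\sum_yK_{xy}G(y,b),\qquad \chi=\max_x\sum_yG(x,y).$$

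Let $M(\mu)=\sum_s\lambda(s)e^{\mu s}$. Our only further assumption is the *pairing condition*

$$M(\mu)M(\nu)=\sum_{i,j\ge0}\frac{q_{ij}}{i!\,j!}\Big(\frac{\mu^2+\nu^2}{2}\Big)^i(\mu\nu)^j\qquad\text{with all }q_{ij}\ge0. \tag{1}$$

It holds for every spin $S$. In that case $\lambda$ is uniform on $\{-1,-1+1/S,\dots,1\}$, and the product formula for $\sinh$ gives

$$M(\mu)=\frac{\sinh[(2S+1)\mu/(2S)]}{(2S+1)\sinh[\mu/(2S)]}=\prod_k(1+c_k\mu^2),\qquad c_k>0 .$$

Hence $M(\mu)M(\nu)=\prod_k[1+c_k(\mu^2+\nu^2)+c_k^2(\mu\nu)^2]$, which has the form (1).

### The cluster component

A *closed state* is a current $n$, which puts $n_e\ge0$ lines on each edge. We write $|n|=\sum_en_e$. An *open state* $(n;x,u)$ also has a tail $x$ and a head $u$. The degree $D_z$ is the number of lines at $z$, plus $\delta_{zx}+\delta_{zu}$ in an open state, and all degrees must be even. A state $\alpha$ has weight

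$$w(\alpha)=Z^{-1}\prod_e\frac{K_e^{n_e}}{n_e!}\prod_zm_{D_z}.$$

Expanding the Boltzmann factor gives $\sum_nw(n)=1$ and $\sum_nw(n;x,u)=G(x,u)$.

Write $s_x=\sigma_xr_x$ with $r_x=|s_x|$, taking $\sigma_x$ to be a fair sign if $s_x=0$. Put $t_{xy}=K_{xy}r_xr_y$ and activate bonds between equal signs with probability $1-e^{-2t_e}$. The moduli $r$ and the bond set $\omega$ then have the law

$$\phi(r,\omega)=Z^{-1}2^{k(\omega)-N}\prod_x\lambda(|s|=r_x)\prod_{e\in\omega}2\sinh t_e\prod_{e\notin\omega}e^{-t_e}, \tag{2}$$

where $k(\omega)$ counts the clusters. Given $(r,\omega)$, the cluster signs are independent and fair [12].

The *cluster step* turns a state $\alpha$ into spins:

1. At each site, independently draw $s$ with probability $s^{D_z}\lambda(s)/m_{D_z}$ and set $r_z=|s|$.
2. Activate every edge with $n_e>0$, and each other edge independently with probability $1-e^{-t_e}$.
3. Give each cluster an independent fair sign.

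Let $L_\alpha$ be the resulting law of $(r,\omega)$, and let $x\leftrightarrow u$ denote connection in $\omega$.

**Lemma 1.** *We have*

$$\sum_nw(n)L_n=\phi,\qquad \sum_nw(n;x,u)L_{(n;x,u)}=r_xr_u\mathbf 1\{x\leftrightarrow u\}\,\phi\le\phi .$$

*In either sum, the conditional mean of $n_e$ given $(r,\omega)$ is at most $1+K_e$.*

*Proof.* Fix $(r,\omega)$. The moments cancel, and the factors $r_z^{D_z}$ turn $K_e^{n_e}$ into $t_e^{n_e}$, leaving $r_xr_u$ in the open case. An edge outside $\omega$ contributes $e^{-t_e}$. An edge in $\omega$ contributes $\sinh t_e$ from odd $n_e$, and $(\cosh t_e-1)+(1-e^{-t_e})=\sinh t_e$ from even $n_e$.

There are $2^{|\omega|-N+k(\omega)}$ admissible parity patterns, except that there are none if the tail and head lie in different clusters. Comparison with (2) gives both identities. On an active edge, the mean of $n_e$ is $t_e\coth t_e$ for odd parity and $t_e$ for even parity. Both are at most $1+K_e$. ∎

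### The worm component

Fix a positive function $\gamma(x,b)$. We connect states by three kinds of *link*, each carrying a conductance $c$. In the table, $ab$ and $xy$ are directed edges, and primes refer to $\alpha'$.

| Link | $\alpha$ | $\alpha'$ | $c/w(\alpha)$ | $c/w(\alpha')$ |
|---|---|---|---|---|
| birth | $n$ | $(n;x,x)$ | $\gamma(x,x)$ | $\gamma(x,x)\,m_{D'_x-2}/m_{D'_x}$ |
| shift | $(n;x,a)$ | $(n+1_{ab};x,b)$ | $K_{ab}\gamma(x,b)$ | $n'_{ab}\gamma(x,b)\,m_{D'_b-2}/m_{D'_b}$ |
| join | $(n;x,y)$ | $n+1_{xy}$ | $K_{xy}$ | $n'_{xy}$ |

A move follows one of the links at the present state, in either direction, with probability proportional to $c$. A clock runs only in closed states. There the walk waits an exponential time of rate $2|n|+\sum_x\gamma(x,x)$, which is the total conductance at $n$ divided by $w(n)$. At each integer clock time we apply the cluster step and measure the spins.

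If a list of the lines is kept and $\gamma$ can be evaluated in constant time, a move costs $O(\Delta)$. A cluster step costs $O(\Delta N)$.

**Theorem 1.** *Assume (1) and $\gamma\ge\Gamma$. In equilibrium the measured spins have the Gibbs distribution, and every observable satisfies*

$$0\le\rho_A(t)\le e^{-4t/3},\qquad 2\tau_A+1<2 .$$

*The mean number of moves per measurement is at most $2W$, where*

$$W=2\sum_x\gamma(x,x)+\sum_{x,b}\gamma(x,b)\Gamma(b,x).$$

This theorem and the two later ones rest on the next lemma. In it, $\nabla g$ is the difference of $g$ across a link, each link is counted once, and the left sides refer to closed states.

**Lemma 2.** *Assume (1) and $\gamma\ge\Gamma$. For every bounded function $g$ on closed and open states,*

$$\operatorname{Var}_w(g)\le\frac34\sum_{\rm links}c\,(\nabla g)^2, \tag{3}$$

$$|\operatorname{Cov}_w(g,|n|)|\le\frac12\sum_{\rm links}c\,|\nabla g|. \tag{4}$$

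*Proof.* **Diagrams.** A diagram consists of $k_e$ numbered lines on each edge, a color 1 or 2 on each end of each line, and a pairing of the ends at each site. Suppose site $z$ has $i_z$ single-colored pairs and $j_z$ mixed pairs. We give the diagram the nonnegative weight

$$Z^{-2}\prod_e\frac{K_e^{k_e}}{k_e!}\prod_zq_{i_zj_z}.$$

Differentiate (1) at the origin, $k$ times in $\mu$ and $k'$ times in $\nu$. This shows that the sum of $q_{ij}$ over all pairings of $k$ ends of color 1 and $k'$ ends of color 2 equals $m_km_{k'}$.

Call a line *broken* if its ends differ in color, and let $n^1,n^2$ count the unbroken lines of each color. For given $n^1,n^2$, the diagrams with no broken line have total weight $w(n^1)w(n^2)$. These diagrams therefore form a probability space, with expectation $E$, in which $n^1$ and $n^2$ are independent with law $w$.

We also need diagrams with exactly two broken lines, listed in order. Let the first lie on $xy$ with color 1 at $x$, and the second on $ab$ with color 1 at $a$. For given $n^1,n^2$, their total weight is

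$$K_{xy}K_{ab}\,w(n^1;x,a)\,w(n^2;y,b). \tag{5}$$

This remains true when the two edges coincide, because each edge always admits $k_e!/(n^1_e!\,n^2_e!)$ numberings.

**Loops.** The pairings organize the lines into loops, each with $\ell\ge2$ lines. Switching the colors of both ends in a pair leaves the weight unchanged, so the same is true of switching a whole loop $C$. Let $\delta_Cg$ be $g(n^1)$ minus its value after switching $C$.

Condition on the orbit of the diagram under loop switches. The switches are then independent fair bits. Switching all loops exchanges $n^1$ and $n^2$, so these have the same conditional law. The Efron–Stein inequality [17] gives

$$\operatorname{Var}_w(g)=\tfrac12E[g(n^1)-g(n^2)]^2\le2E\operatorname{Var}(g(n^1)\mid\text{orbit})\le\tfrac12E\sum_C(\delta_Cg)^2 .$$

A *root* is a directed line of color 1. A loop and its switched version have $2\ell$ roots between them, and they have the same $(\delta_Cg)^2$. With $C$ the loop through the root, it follows that

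$$\operatorname{Var}_w(g)\le\frac12E\sum_{\rm roots}\frac{(\delta_Cg)^2}{\ell}. \tag{6}$$

Similarly, switching the loop through each line of color 2 gives

$$\operatorname{Cov}_w(g,|n|)=E\big[g(n^1)(|n^1|-|n^2|)\big]=\frac12E\sum_{\rm roots}\delta_Cg. \tag{7}$$

**Paths.** For a root from $x$ to $y$, we carry out the switch by worm moves. First remove the root through a join link, reaching $(n^1-1_{xy};x,y)$. Next move the head around the rest of the loop, removing the lines of color 1 and adding those of color 2. When the loop is complete the head is at $x$, and we close the state through a birth link.

This path has $\ell+1\le3\ell/2$ links, so

$$\frac{(\delta_Cg)^2}{\ell}\le\frac32\sum_{\rm path}(\nabla g)^2,\qquad|\delta_Cg|\le\sum_{\rm path}|\nabla g| .$$

Define the *load* of a link as the expected number of times it is used, summed over roots and over both directions. By (6) and (7), it suffices to show that each load is at most $c$.

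**Loads.** A join link is used only as a first step. This requires $n^1=n'$, and there are $n'_{xy}$ possible roots. The load is $n'_{xy}w(n')=c$.

A birth link is used only as a last step. After the switch, the color-1 current is $n$ and the root is a line of color 2 leaving $x$. Switching is a weight-preserving bijection, so the load is

$$w(n)\sum_yE[n^2_{xy}]=w(n)\sum_yK_{xy}G(x,y)=w(n)\Gamma(x,x)\le c .$$

Finally, consider a step in which the head crosses a line $l$. Switch the colors of all ends along the loop, from the $y$-end of the root up to and including the near end of $l$. These ends form a union of pairs, so the weight is unchanged. The new diagram has two broken lines, first the root and then $l$.

Let $n$ be its unbroken color-1 current, and let the color-1 and color-2 ends of $l$ be at $a$ and $b$. If $l$ originally had color 2, the step goes from $(n;x,a)$ to $(n+1_{ab};x,b)$. If it had color 1, the step is the reverse.

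The new diagram determines the original diagram, the root and the step. To recover them, follow the loop onward from the color-2 end of the first broken line until the second is met, and switch back. By (5), the load is therefore at most

$$\sum_y\sum_{n^2}K_{xy}K_{ab}\,w(n;x,a)\,w(n^2;y,b)=K_{ab}\Gamma(x,b)\,w(n;x,a)\le c. \qquad ∎$$

*Proof of Theorem 1.* The birth, shift and join conductances sum to $\sum_x\gamma(x,x)$, $\sum_{x,b}\gamma(x,b)\Gamma(b,x)$ and $\sum_x\Gamma(x,x)$, respectively. Their total is at most $W$. Every state can reach $n=0$ by removing lines and closing the worm, so the walk is irreducible and positive recurrent.

In clock time the closed states thus form a nonexplosive chain, reversible with respect to $w$. Its Dirichlet form at a bounded function $f$ is $\sum c(\nabla g)^2$, where $g$ is the harmonic extension of $f$ to the open states. By (3), its spectral gap is at least $4/3$.

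Lemma 1 shows that the spins have the Gibbs distribution. Let $\bar A(n)$ be the mean of $A$ over the cluster step. Measurements at different times have the same covariance as $\bar A$, and $\operatorname{Var}\bar A\le\operatorname{Var}A$. The spectral theorem now gives the bound on $\rho_A$, whence $\tau_A\le1/(e^{4/3}-1)<1/2$.

In equilibrium each link is crossed in each direction at mean rate $c$ per unit clock time. This gives at most $2W$ moves per measurement on average. ∎

### The critical point

The choice $\gamma\equiv h$ is always allowed and gives $W\le N(2h+h^2\chi)$. A decaying $\gamma$ does much better.

Take a box in $\mathbb Z^d$ with free boundaries and nearest-neighbor coupling $K\le K_c$. We use the known bound

$$G(x,y)\le C(1+|x-y|)^{-\theta}. \tag{8}$$

For $d\ge3$ and every $S$ it holds with $\theta=d-2$, by the infrared bound in its pointwise form [18]. For $d=2$ and $S=1/2$ it holds with $\theta=1/4$ [19]. Griffiths' inequalities carry these bounds from the infinite lattice to the box.

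We may therefore take $\gamma(x,b)=C'(1+|x-b|)^{-\theta}$, and then

$$W=O\Big(N\sum_{|x|\le L}(1+|x|)^{-2\theta}\Big).$$

This is the first row of the table in Section 1. For $d\ge5$ the work is $O(N)$, the same order as writing down one configuration.

The constant $C'$ need not be known exactly. Any positive $\gamma$ gives the correct distribution, and using $\varepsilon\gamma$ with $\varepsilon<1$ still gives a gap of at least $4\varepsilon/3$.

## 3. Hybrid algorithm: thermalization by bond updates

Theorem 1 concerns equilibrium. To reach it we use Sweeny's dynamics [20], starting with spin 1/2, where $r\equiv1$.

Put $p_e=1-e^{-2K_e}$. Each edge is resampled at rate one and is made active with probability $\pi_e$. Here $\pi_e=p_e$ if its endpoints are otherwise connected, and $\pi_e=p_e/(2-p_e)$ if they are not. This chain is monotone and reversible with respect to $\phi$. With a dynamic connectivity structure, an update has amortized cost $O(\ln^2N)$ [21].

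The relevant quantity is now the triangle diagram

$$\mathcal T=\max_b\sum_{x,x'}\Gamma(x,b)\,G(x,x')\,\Gamma(x',b).$$

**Theorem 2.** *Let $0<\varepsilon<1$ and $\Lambda=\ln[2(1+hN)/\varepsilon]$. Started with no active bonds, the chain is within $\varepsilon$ of $\phi$ in total variation at time $2\Lambda(1+\sqrt{\mathcal T\Lambda})$.*

The proof follows the scheme of Ref. [8], which compares the covariance of a monotone function and the bond count with their Dirichlet form. We replace the factor $2N$ obtained there by a random cluster weight, and then bound the tail of that weight.

*Proof.* Let $f$ be increasing and put $\partial_ef(\omega)=f(\omega\cup e)-f(\omega)$. Let $U=\sum_{e\in\omega}u_e$, where $u_e=2K_e/p_e\ge1$.

Multiply all couplings by $e^z$ and differentiate $\phi[f]=\sum_nw(n)L_n[f]$ at $z=0$. With $g(\alpha)=L_\alpha[f]$, this gives

$$\operatorname{Cov}_\phi(f,U)=\operatorname{Cov}_w(g,|n|)+\sum_eK_e\,\phi[\partial_ef].$$

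Apply (4) with $\gamma=\Gamma$. Across a birth link $\nabla g=0$. Across a shift or join link on the edge $e$, we have $|\nabla g|=L_\alpha[\partial_ef]$. Lemma 1 then yields

$$\operatorname{Cov}_\phi(f,U)\le\sum_eK_e\,\phi[(2+Y_e)\,\partial_ef], \tag{9}$$

where, for $e=\{a,b\}$,

$$Y_e=\tfrac12(Y_{ab}+Y_{ba}),\qquad Y_{ab}=\sum_{x\leftrightarrow a}\Gamma(x,b)\le hN .$$

Since $\pi_e\ge p_e/2$, the Dirichlet form satisfies

$$\mathcal D(f,U)=\sum_eu_e\,\phi[\pi_e\partial_ef]\ge\sum_eK_e\,\phi[\partial_ef]. \tag{10}$$

To bound the tail of $Y_{ab}$, let $X=\sum_x\Gamma(x,b)\sigma_x$. Newman's inequality [22] states that $\langle e^{zX}\rangle\le e^{z^2\langle X^2\rangle/2}$ for any nonnegative combination $X$ of spins in a zero-field ferromagnet. Averaging over the cluster signs gives $\langle e^{zX}\rangle\ge\phi[\cosh zY_{ab}]$. Optimizing in $z$, we find $\phi(Y_{ab}>y)\le2e^{-y^2/(2\mathcal T)}$. For $y=2\sqrt{\mathcal T\Lambda}$ it follows that

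$$\eta:=\sum_eK_e\,\phi[Y_e\mathbf 1\{Y_e>y\}]\le2h^2N^2e^{-2\Lambda}\le\varepsilon/2 .$$

Let $\phi_t=\psi_t\phi$ be the law at time $t$. By reversibility, $\psi_t(\omega)$ is proportional to the probability that the chain started at $\omega$ is empty at time $t$. By monotonicity, $\psi_t$ is decreasing and $\phi$ stochastically dominates $\phi_t$.

Take $f=-\psi_t$ and $\delta(t)=\phi[U]-\phi_t[U]$. Then $\delta=\operatorname{Cov}_\phi(f,U)$ and $\delta'=-\mathcal D(f,U)$. Moreover $\partial_ef\le\psi_t$, and $Y_e\mathbf 1\{Y_e>y\}$ is increasing. Hence

$$\sum_eK_e\,\phi[Y_e\mathbf 1\{Y_e>y\}\,\partial_ef]\le\sum_eK_e\,\phi_t[Y_e\mathbf 1\{Y_e>y\}]\le\eta .$$

Equations (9) and (10) now give $\delta\le-(2+y)\delta'+\eta$. Since $\delta(0)\le\sum_eu_ep_e\le hN$,

$$\delta(t)\le\eta+hNe^{-t/(2+y)},$$

which is at most $\varepsilon$ at $t=(2+y)\Lambda$. A monotone coupling of $\phi_t$ and $\phi$, together with $u_e\ge1$, bounds their total variation distance by $\delta(t)$. ∎

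In the box, (8) gives $\mathcal T=O(L^{2d-3\theta})$ for $d\le5$, $O(\ln L)$ for $d=6$ and $O(1)$ for $d>6$. This is the second row of the table for $S=1/2$.

For higher spin we use Griffiths' representation [23]. It writes a spin $S$ as a positive linear combination of at most $2S$ ferromagnetically coupled two-state spins. The correlations of these spins are nonnegative, so each is at most a constant times the corresponding $G(x,y)$. Theorem 2 on the enlarged graph therefore gives the same orders.

To start the worm from the resulting spins, we draw the bonds $\omega$ and then reverse the cluster step. By the proof of Lemma 1, this means choosing a uniform even subgraph of $\omega$ as the parity pattern, and then drawing each $n_e$ given its parity. With a spanning forest this takes linear expected time.

## 4. Hybrid algorithm: Wolff and Metropolis flips for spin $S$

We return to the two components of Ref. [3]. A Wolff step reverses the $\omega$-cluster of a uniformly chosen site. A Metropolis step proposes a value drawn from $\lambda$ at a uniformly chosen site. Let $\mathcal D_W$ and $\mathcal D_M$ be their Dirichlet forms, that is, half the mean squared change of a function in one step.

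**Theorem 3.** *Assume (1) and put $\kappa=(1+h\chi)(\Delta+4h)/m_2$. Every function $f$ of the spins satisfies*

$$\operatorname{Var}f\le\frac N2\mathcal D_W+\Big(1+\frac{3\kappa}2\Big)e^{6h}N\Big(\mathcal D_M+\frac\Delta2\mathcal D_W\Big).$$

Suppose each step is a Wolff step with probability $v$ and a Metropolis step otherwise. For fixed $\Delta$, $h$ and $\lambda$, the inverse spectral gap and every $\tau_A$ are then

$$O\!\left(\frac{N\chi}{\min(v,1-v)}\right)$$

steps. Since $\chi\le N$, this is polynomial above, at and below $T_c$.

*Proof.* Let $F(r,\omega)$ be the mean of $f$ over the cluster signs. The Efron–Stein inequality for these signs gives

$$\operatorname{Var}f\le\tfrac N2\mathcal D_W+\operatorname{Var}_\phi F. \tag{11}$$

For a site $b$, let $\xi_b$ consist of the moduli away from $b$ and the bonds not touching $b$. Put $R_b=F-\phi[F\mid\xi_b]$ and $g(\alpha)=L_\alpha[F]$. By Lemma 1,

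$$\operatorname{Var}_\phi F=\sum_nw(n)\operatorname{Var}_{L_n}F+\operatorname{Var}_wg .$$

Under $L_n$, the configuration is a function of independent moduli and one uniform number per edge. Group each edge's number with the modulus at one of its endpoints. The group at $b$ does not affect $\xi_b$, so Efron–Stein bounds the first term by $\sum_b\phi[R_b^2]$.

For the second term we use (3) with $\gamma=\Gamma$. In the notation of the link table, assign a shift link to its site $b$, and a birth or join link to its tail. The two states of a link assigned to $b$ give $\xi_b$ the same law. Therefore

$$(\nabla g)^2=(L_\alpha[R_b]-L_{\alpha'}[R_b])^2\le2L_\alpha[R_b^2]+2L_{\alpha'}[R_b^2].$$

Now use the last two columns of that table, Lemma 1 and $\sum_x\Gamma(x,b)\le h\chi$. The sum of $c(L_\alpha+L_{\alpha'})$ over the links assigned to $b$ is at most $\phi$ times

$$\underbrace{h+h/m_2}_{\rm birth}+\underbrace{h\chi\,[h+(\Delta+h)/m_2]}_{\rm shift}+\underbrace{h+(\Delta+h)}_{\rm join}\le\kappa .$$

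We conclude that

$$\operatorname{Var}_\phi F\le\Big(1+\frac{3\kappa}2\Big)\sum_b\phi[R_b^2]. \tag{12}$$

It remains to bound $R_b$ by the two kinds of flip. Delete $b$ and its bonds. Let $C_1,\dots,C_k$ be the clusters that contain a neighbor of $b$, and let $\zeta$ be the signs of the other clusters. Given $\xi_b$, the signs $\zeta$ are independent of $(r,\omega)$. Hence $R_b$ is the conditional mean of $f-E[f\mid\xi_b,\zeta]$ given $(r,\omega)$, where $E$ now refers to the joint law of spins and bonds. Jensen's inequality gives

$$\phi[R_b^2]\le E\operatorname{Var}(f\mid\xi_b,\zeta).$$

Given $(\xi_b,\zeta)$, the spins are determined by $s_b$ and the signs of $C_1,\dots,C_k$. Relative to $\lambda$ and independent fair signs, their density is proportional to $\exp(s_b\sum_yK_{by}s_y)$, so it lies between $e^{-2h}$ and $e^{2h}$. Applying Efron–Stein to the product law gives

$$\phi[R_b^2]\le e^{4h}E\Big[\frac12\sum_{s'}\lambda(s')\big(f(s^{b\to s'})-f(s)\big)^2+\frac14\sum_j\big(f(s^{C_j})-f(s)\big)^2\Big],$$

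where the superscripts denote replacing $s_b$ and reversing $C_j$.

A Metropolis proposal is accepted with probability at least $e^{-2h}$. Given the spins and the other bonds, all bonds at $b$ are inactive with probability at least $e^{-2h}$. In that event each $C_j$ is the Wolff cluster of a neighbor of $b$. Summing over $b$, we obtain

$$\sum_b\phi[R_b^2]\le e^{6h}N\Big(\mathcal D_M+\frac\Delta2\mathcal D_W\Big).$$

Together with (11) and (12), this proves the theorem. ∎

The Blume–Capel model, with $\lambda(0)=a<1$ and $\lambda(\pm1)=(1-a)/2$, shows that condition (1) cannot be dropped.

**Corollary.** *Fix $0<v<1$. For $a\le2/3$ the inverse gap is polynomial in $N$ on all graphs with bounded $h$. For each $a>2/3$ it is exponential in $N$ on some such graphs.*

*Proof.* Put $P=\mu^2+\nu^2$ and $Q=\mu\nu$. For $k\ge1$, the part of $M(\mu)M(\nu)$ of degree $2k$ is a positive multiple of

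$$\frac{1-a}2\big[(\mu+\nu)^{2k}+(\mu-\nu)^{2k}\big]+a(\mu^{2k}+\nu^{2k}).$$

By the binomial theorem and Waring's formula, the coefficient of $P^{k-2j}Q^{2j}$ is

$$(1-a)\,4^j\binom k{2j}+(-1)^j\,a\,\frac k{k-j}\binom{k-j}j .$$

For $j\ge1$, the ratio of the second combinatorial factor to the first is $(2j)!\,(k-j-1)!/[4^j\,j!\,(k-1)!]$. It is largest at $k=2j$, where it equals $2\cdot4^{-j}\le1/2$. So (1) holds for $a\le2/3$, and Theorem 3 applies.

For $a>2/3$, the fourth cumulant $(1-a)(3a-2)$ of $\lambda$ is positive. We can then choose $\mu$ and $\beta<1/m_2$ with $\ln M(\mu)>\mu^2/(2\beta)$. Take the complete graph with $K=\beta/N$. Since

$$\frac\beta{2N}\Big(\sum_xs_x\Big)^2\ge\mu\sum_xs_x-\frac{N\mu^2}{2\beta},$$

the partition function grows exponentially in $N$.

Let $J$ count the nonzero spins, and fix $\varrho$ with $m_2<\varrho<\min(1,1/\beta)$. For $J\le\varrho N$, the average of the Boltzmann factor over signs lies between $1$ and $(1-\beta\varrho)^{-1/2}$. Under the product of the $\lambda$'s, $J$ is binomial with mean $m_2N$.

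The set $\{J\le\varrho N\}$ thus has Gibbs probability of order $1/Z$, which tends to zero. Only an exponentially small fraction of that probability lies at $J=\lfloor\varrho N\rfloor$. A step changes $J$ by at most one, so the indicator of this set, used as a test function, gives an exponentially small gap. ∎

## 5. Discussion

All three theorems come from exchanging loops between two copies of the system. A path that separates the worm's ends must be matched by a path in the second copy, which costs a two-point function. Long worms can therefore be suppressed by that factor while the gap stays bounded below. The work then scales with $\sum G^2$, or with its bound from (8), rather than with $\sum G$. To our knowledge, the case $d\ge5$ is the first proof that an algorithm for the critical Ising model on a hypercubic lattice has no critical slowing down in any observable.

The results have several limits:

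- The field must vanish. The theorems allow any graph, but the exponents were derived for free boundaries.
- Below $T_c$, Theorem 1 gives work $O(N^2)$, the same power as Ref. [8].
- In two and three dimensions our exponents are well above measured ones [24], so we do not claim a practical advantage over Wolff hybrids there. For planar spin-1/2 models, exact Pfaffian sampling [25] also beats our $d=2$ entries.
- Theorem 3 treats the two flips in random order, whereas Ref. [3] alternates them in a fixed pattern. We have not addressed imperfect random numbers or the value of $T_c$, and we report no simulations.

In conclusion, the Wolff–Metropolis hybrid relaxes in polynomial time for every spin and every fixed temperature. A hybrid of weighted worm moves and cluster flips has the best possible order of efficiency at the critical point above four dimensions.
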